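# Stability of viscous shocks, and of every weak Riemann pattern, under large perturbations for the Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sufficiently weak Riemann pattern of the one-dimensional Navier–Stokes–Fourier system is asymptotically stable under $H^1$ perturbations of any prescribed size. Patterns with one or two shocks are included. We need no zero-mass condition, no restriction on $\gamma>1$, and no relation between the wave strengths. The result covers constant transport coefficients, and also $\mu=\tilde\mu\theta^\alpha$, $\kappa=\tilde\kappa\theta^\beta$ with $\beta\ge0$ and $|\alpha|$ small.

## 1. Introduction

Consider
$$
v_t-u_x=0,\qquad u_t+p_x=(mu_x)_x,\qquad c_v\theta_t+pu_x=(k\theta_x)_x+mu_x^2 \tag{1.1}
$$
on $\mathbb R$, where
$$p=R\theta/v,\qquad c_v=R/(\gamma-1),\qquad m=\mu/v,\qquad k=\kappa/v.$$
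Write $Z=(v,u,\theta)$. A superscript $\sharp$ denotes the last two components of a vector.

A solution with far-field states $Z_\pm$ is expected to approach the viscous version of the Riemann solution. We study this problem when the initial perturbation is large and the Riemann solution contains shocks.

### 1.1 Previous results

Apart from [WZ], the literature is quoted from memory.

**Shocks, small perturbations.** Single shocks were treated by Matsumura–Nishihara, Kawashima–Matsumura, Goodman, Liu, Szepessy–Xin, Mascia–Zumbrun and Liu–Zeng. Huang–Matsumura treated two shocks of comparable strength. Kang–Vasseur–Wang [KVW] proved the stability of the rarefaction–contact–shock pattern for (1.1). Their method was extended to two shocks by Han–Kang–Kim in the barotropic case, and by X. Huang–H. Lee for (1.1). All these results require a small perturbation.

**Large perturbations, no shocks.** Constant states were treated by Kazhikhov, Jiang [J] and Li–Liang [LL]. Huang–Wang [HW] treated rarefaction–contact–rarefaction patterns, and Peng–Shi–Wu refined their result. Wang–Zhang [WZ] obtained it for $\mu=\tilde\mu\theta^\alpha$, $\kappa=\tilde\kappa\theta^\beta$ with small $\alpha$. In [HW] and [WZ], the size of the perturbation is prescribed first, and the waves are then taken weak.

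**Large perturbations with shocks.** The convergence results I know concern special classes of zero-mass data, either for barotropic flow (Wang–Zhao–Zou, He–Tang–Wang) or for $\gamma$ near $1$ (Huang–Tang–Zhang). Kang–Vasseur [KV] proved a contraction estimate for arbitrary perturbations of weak barotropic shocks, and Eo–Eun–Kang did so for Brenner's modified system. These contraction theorems use a diffusion in the volume equation and do not cover (1.1).

To my knowledge, stability under general large $H^1$ perturbations was open for (1.1), even for one shock and constant coefficients.

### 1.2 New results

Put $\delta=|Z_+-Z_-|$. We consider all data satisfying
$$
\|Z^{in}-Z_-\|_{L^2(\mathbb R_-)}+\|Z^{in}-Z_+\|_{L^2(\mathbb R_+)}+\|Z^{in}_x\|_{2}\le N,\qquad v^{in},\theta^{in}\ge 1/N. \tag{1.2}
$$
Let $\bar Z$ be the superposition (2.7) of the viscous shocks, smooth rarefactions and viscous contact wave determined by $Z_\pm$. Each shock is translated by a shift $X_i(t)$.

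**Theorem 1.** *Let $\mu=\tilde\mu\theta^\alpha$ and $\kappa=\tilde\kappa\theta^\beta$. Fix $R,\tilde\mu,\tilde\kappa>0$, $\gamma>1$, $\beta\ge0$, a state $Z_-$ with $v_-,\theta_->0$, and any $N\ge1$. There are $\varepsilon_0,K>0$ with the following property.*

*If $\delta+|\alpha|\le\varepsilon_0$ and (1.2) holds, then (1.1) has a unique global strong solution. There are $C^1$ shifts such that $W=Z-\bar Z$ satisfies*
$$
\sup_{t\ge0}\|W\|_{H^1}\le K,\qquad v,\theta\ge 1/K,\qquad \int_0^\infty\big(\|W_x\|_2^2+\|W^\sharp_{xx}\|_2^2\big)dt<\infty .
$$
*Moreover, as $t\to\infty$,*
$$
\|W(t)\|_\infty+\|W_x(t)\|_2\to0,\qquad \dot X_i(t)\to0,\qquad X_i(t)=o(\sqrt t). \tag{1.3}
$$

The state $Z_+$ ranges over a full neighbourhood of $Z_-$, so every wave pattern occurs. As in [HW] and [WZ], the threshold $\varepsilon_0$ depends on $N$. I do not claim a threshold independent of $N$.

Theorem 1 follows from a general transfer principle. Let $\mu(v,\theta;\alpha)$ and $\kappa(v,\theta;\alpha)$ be any smooth positive functions on $(0,\infty)^2\times[-1,1]$. Consider this boundedness property of the constant state.

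> **(B)** For every $n\ge1$ there is $\mathsf K(n)\ge n$ such that, for $\alpha=0$, all data with $\|Z^{in}-Z_-\|_{H^1}\le n$ and $v^{in},\theta^{in}\ge1/n$ generate a global strong solution satisfying $\|Z(t)-Z_-\|_{H^1}\le\mathsf K(n)$ and $v,\theta\ge1/\mathsf K(n)$ for all $t\ge0$.

**Theorem 2.** *For any such coefficients, (B) implies the conclusion of Theorem 1.*

Property (B) is known when $\mu$ is constant and $\kappa=\tilde\kappa\theta^\beta$. For $\beta=0$ it is [LL, Theorem 1.1] together with [J]. For all $\beta\ge0$ it is the case $\delta=\alpha=0$ of [WZ, Theorem 1.1 and Proposition 3.1]; see also the works of Li–Xu and Dong–Guo cited there. It therefore suffices to prove Theorem 2.

### 1.3 Method

The idea taken from [WZ] is to fix a large a priori bound $K$ and show that the errors due to the waves and to $\alpha$ cost only $C_K(\delta+|\alpha|)^r$, with $r>0$. The entropy bound is then independent of $K$.

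A shock obstructs this scheme, because its compression term $G=\int|U_x||W|^2dx$ has the wrong sign and is as large as the dissipation. We control the quadratic part of this term with the weights and shifts of [KV, KVW]. The new observation is that
$$
\|W\|_\infty\,G\le C\delta^{1/2}\|W\|_2\big(\|W_x\|_2^2+G\big).
$$
Thus all terms beyond quadratic order fit the scheme of [WZ], however large $W$ is. A return argument in Section 6 then recovers the a priori bound from (B).

### 1.4 Conventions

Fix a smooth $Z^\natural$ equal to $Z_\pm$ for $\pm x\ge1$. A *strong solution* on $[0,T]$ satisfies
$$\inf v,\ \inf\theta>0,\qquad Z-Z^\natural\in C([0,T];H^1),\qquad Z^\sharp_x\in L^2(0,T;H^1).$$
We use the standard local theory (cf. [WZ, §3]): a unique strong solution exists for a time bounded below in terms of $\|Z^{in}-Z^\natural\|_{H^1}$, $\inf v^{in}$ and $\inf\theta^{in}$. This regularity justifies the energy identities below for almost every $t$.

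Put $\varepsilon=\delta+|\alpha|$, which is always small. Constants $c,C$ depend only on the coefficients and $Z_-$. Constants $c_K,C_K$, and those in $O_K(\cdot)$, may also depend on $K$. None depends on time or on the individual wave strengths.

## 2. The waves

Write (1.1) as
$$
\mathcal L(Z):=Z_t+A(Z)Z_x-(B(Z)Z_x)_x-(0,0,mu_x^2/c_v)=0,
$$
where
$$
A=\begin{pmatrix}0&-1&0\\-p/v&0&R/v\\0&p/c_v&0\end{pmatrix},\qquad B=\operatorname{diag}(0,m,k/c_v).
$$
With $S=\operatorname{diag}(p/v,1,c_v/\theta)$, the matrix $SA$ is symmetric.

A star denotes evaluation at $Z_*:=Z_-$ and $\alpha=0$. Put $\lambda_*=(\gamma p_*/v_*)^{1/2}$, $s_1=-1$ and $s_3=1$. For $i=1,3$ define
$$
\lambda_i=s_i\lambda_*,\qquad b_i=\frac{p_*}{c_v\lambda_i},\qquad r_i=\Big(-\frac1{\lambda_i},1,b_i\Big),
$$
$$
g=\frac{\gamma+1}{2v_*},\qquad d=m_*+\frac{k_*b_i^2}{\theta_*},\qquad \ell_i=\frac1d\Big(0,m_*,\frac{k_*b_i}{\theta_*}\Big).
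$$
The number $d$ does not depend on $i$. Direct calculation and Cauchy–Schwarz give, for $Y\in\mathbb R^3$,
$$
A_*r_i=\lambda_ir_i,\quad S_*r_i\cdot r_i=2,\quad \ell_i\cdot r_i=1,\quad d(\ell_i\cdot Y)^2\le m_*Y_2^2+\frac{k_*}{\theta_*}Y_3^2. \tag{2.1}
$$

By Lax's theorem, the Euler Riemann solution has constant states $z_0=Z_-,z_1,z_2,z_3=Z_+$, all within $C\delta$ of $Z_*$. The second wave is a contact discontinuity. For $i=1,3$, the $i$-th wave is a shock, across which $u$ decreases, or a possibly trivial rarefaction.

Let $\mathcal S\subset\{1,3\}$ be the set of shocks. For $i\in\mathcal S$, let $\delta_i\in(0,C\delta]$ be the drop in $u$, and let $\sigma_i=\lambda_i+O(\delta)$ be the speed. We now define viscous waves $Z_j=(V_j,U_j,\Theta_j)$ joining $z_{j-1}$ to $z_j$.

### Shocks

Shock profiles go back to Gilbarg. We derive the estimates we need by the centre manifold method of Majda–Pego.

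**Lemma 2.1.** *For $i\in\mathcal S$, (1.1) has a travelling wave $\tilde Z_i(x-\sigma_it)$ joining $z_{i-1}$ to $z_i$. Its velocity is $\tilde U_i=\tilde U_i(-\infty)-\delta_iy_i$, where $y_i$ increases from $0$ to $1$ and $y_i(0)=\frac12$. Moreover,*
$$
y_i'=\Big(\frac gd+O(\varepsilon)\Big)\delta_i\,y_i(1-y_i),\qquad \tilde Z_i'=\tilde U_i'\,(r_i+O(\varepsilon)),\qquad |\tilde Z_i''|\le C\delta_i|\tilde U_i'|. \tag{2.2}
$$
*In particular, $|\tilde U_i'(\xi)|\le C\delta_i^2e^{-c\delta_i|\xi|}$.*

*Proof.* Let $(v_l,u_l,\theta_l)=z_{i-1}$, $w=u-u_l$ and $\vartheta=\theta-\theta_l$. The integrated profile equations are $v=v_l-w/\sigma$ and
$$
mw'=-\sigma w+p-p_l,\qquad k\vartheta'=p_lw-\sigma c_v\vartheta+\tfrac12\sigma w^2. \tag{2.3}
$$
At the base parameters $(z_{i-1},\sigma,\alpha)=(Z_*,\lambda_i,0)$, the right-hand side has Jacobian
$$
\begin{pmatrix}-\lambda_i(\gamma-1)/\gamma&R/v_*\\ p_*&-\lambda_ic_v\end{pmatrix}
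$$
at the origin. Its right and left null vectors are $(1,b_i)$ and $(1,b_i/\theta_*)$. Its diagonal entries have the same sign, so the linearization of (2.3) has exactly one zero eigenvalue.

The centre manifold theorem with parameters gives a locally invariant curve $\vartheta=h(w)$, jointly $C^4$ in $w$ and the parameters, that contains all nearby equilibria. On it, $w'=f(w)$. Also $h'=b_i+O(\varepsilon)$ for $|w|\le\delta_i$. The Rankine–Hugoniot conditions give $f(0)=f(-\delta_i)=0$.

At the base parameters, $f(w)=q_*w^2+O(w^3)$ for some $q_*$. Add $b_i/\theta_*$ times the second equation of (2.3) to the first. The linear terms cancel, and the quadratic terms give
$$
d\,q_*=\frac1{v_*}+\frac{\gamma-1}{2v_*}=g .
$$
For the actual parameters, interpolation at the two zeros therefore gives
$$f(w)=\big(g/d+O(\varepsilon)\big)\,w(w+\delta_i)\quad\text{on }[-\delta_i,0].$$
Rolle's theorem gives $|f'|\le C\delta_i$ there. All the assertions follow. ∎

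For $i\in\mathcal S$, set $Z_i(x,t)=\tilde Z_i(x-\sigma_it-X_i(t))$.

### Rarefactions

We follow [MN]. Let $w_l\le w_r$ be the edge speeds of the fan. Let $w$ solve $w_t+ww_x=0$ with
$$w(x,0)=w_0(x)=\tfrac12(w_r+w_l)+\tfrac12(w_r-w_l)\tanh x.$$
Let $Z_i(x,t)$ be the point of the rarefaction curve with characteristic speed $w(x,t)$. Then $Z_i$ solves the Euler equations and approaches the centred fan uniformly as $t\to\infty$. It satisfies
$$
\partial_xU_i\ge0,\qquad \partial_xZ_i=\partial_xU_i\,(r_i+O(\delta)),\qquad \partial_tZ_i=-(\lambda_i+O(\delta))\,\partial_xZ_i. \tag{2.4}
$$

Put
$$\Delta(t)=\min\{\delta,(1+t)^{-1}\}\le\delta^{1/8}(1+t)^{-7/8}.$$
Along characteristics, $w_x=w_0'/(1+tw_0')$ and $w_{xx}=w_0''/(1+tw_0')^3$. Hence $|w_{xx}|\le2w_x$ and $\|w_{xx}\|_1=2\|w_x\|_\infty\le C\Delta$. It follows that
$$
|\partial_x^2Z_i|\le C\partial_xU_i\le C\Delta,\qquad \|\mathcal L(Z_i)\|_1+\|\mathcal L(Z_i)\|_2\le C\Delta. \tag{2.5}
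$$

### The contact wave

We follow [HLM]. Let $p_m,u_m$ be the common pressure and velocity of $z_1$ and $z_2$. Let $\Theta_2$ be the monotone self-similar solution, a function of $\xi=x/\sqrt{1+t}$, of
$$(c_v+R)\Theta_t=\big(k(R\Theta/p_m,\Theta)\Theta_x\big)_x$$
that joins the two temperatures. Set
$$V_2=\frac{R\Theta_2}{p_m},\qquad U_2=u_m+\frac{\gamma-1}{\gamma p_m}\,k\,\partial_x\Theta_2 .$$
Then
$$\mathcal L(Z_2)=\big(0,\ \partial_tU_2-(m\partial_xU_2)_x,\ -m(\partial_xU_2)^2/c_v\big).$$

The profile equation shows that $k\Theta_2'$ is an $O(\delta)$ constant times $\exp\big(-\int_0^\xi\frac{(c_v+R)s}{2k}ds\big)$. Hence there is a fixed $\nu>0$ such that, with
$$\omega=(1+t)^{-1/2}e^{-\nu x^2/(1+t)},$$
we have
$$
\begin{gathered}
|\partial_xZ_2|+|\partial_x^2Z_2|\le C\delta(1+t)^{1/2}\omega^2,\qquad |\partial_tZ_2|+|\partial_xU_2|\le C\delta\omega^2,\\
\|\mathcal L(Z_2)\|_2\le C\delta(1+t)^{-5/4}.
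\end{gathered} \tag{2.6}
$$
On each half-line, $Z_2$ is within $C\delta e^{-2\nu x^2/(1+t)}$ of the corresponding end state.

### The superposition

Define
$$
\bar Z=(V,U,\Theta)=Z_1+Z_2+Z_3-z_1-z_2,\qquad P=R\Theta/V, \tag{2.7}
$$
and
$$
\pi_i=|\partial_xU_i|\quad(i=1,3),\qquad \tau=\pi_1+\pi_3+\delta(1+t)^{1/2}\omega^2.
$$
For a small fixed $c_0>0$, put
$$\chi(t)=(1+t)^{-7/6}+\sum_{i\in\mathcal S}\delta_ie^{-c_0\delta_it}.$$
Then $\chi\le C$ and $\int_0^\infty\chi\,dt\le C$, uniformly in the wave strengths.

**Lemma 2.2.** *Suppose $X_i(0)=0$ and $|\dot X_i|\le\lambda_*/8$. Then*
$$
|\bar Z_t|+|\bar Z_x|+|\bar Z_{xx}|\le C\tau,\qquad \|\bar Z-Z_*\|_\infty+\|\tau\|_\infty+\|\tau\|_2\le C\delta, \tag{2.8}
$$
$$
\int_{s_ix<0}\pi_i\,dx\le C\delta_ie^{-c_0\delta_it}\qquad(i\in\mathcal S). \tag{2.9}
$$
*Moreover,*
$$
F:=-\mathcal L(\bar Z)=\sum_{i\in\mathcal S}\dot X_i\,\partial_xZ_i+\rho,
$$
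*where the first component of $\rho$ vanishes, and $\rho=\rho'+\rho''$ with*
$$
\|\rho'\|_2\le C\delta^{1/2}\chi,\qquad \|\rho''\|_1+\|\rho''\|_2\le C\Delta. \tag{2.10}
$$

*Proof.* Estimate (2.8) follows from (2.2) and (2.4)–(2.6).

Let
$$\Omega_1=\{x<-\lambda_*t/2\},\qquad \Omega_2=\{|x|\le\lambda_*t/2\},\qquad \Omega_3=\{x>\lambda_*t/2\}.$$
For $x\notin\Omega_j$, let $z_j^\flat$ be the end state of $Z_j$ on the side where $x$ lies. Put $T_j=|\partial_xZ_j|+|\partial_x^2Z_j|$.

The centre of an $i$-shock, or the whole $i$-fan, lies within $\lambda_*t/4$ of $\lambda_it$. Its distance from any $x\notin\Omega_i$ is therefore at least $c(|x|+t)$. Outside $\Omega_2$ we have $x^2/(1+t)\ge c(|x|+t)-C$. Hence, outside $\Omega_j$,
$$
\begin{aligned}
\delta_j|Z_j-z_j^\flat|+T_j&\le C\delta_j^2e^{-c_0\delta_j(|x|+t)}&&(j\in\mathcal S),\\
|Z_j-z_j^\flat|+T_j&\le C\delta e^{-c_0(|x|+t)}&&(j\notin\mathcal S).
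\end{aligned}
$$
This gives (2.9).

In $I=\mathcal L(\bar Z)-\sum_j\mathcal L(Z_j)$ the time derivatives cancel, and the first component vanishes by linearity. On $\Omega_j$ we have $\bar Z-Z_j=\sum_{l\ne j}(Z_l-z_l^\flat)$, so
$$
|I|\le C\sum_{l\ne j}\big(T_j|Z_l-z_l^\flat|+T_l\big)\quad\text{on }\Omega_j.
$$
Since $\|T_j\|_2\le C\delta$, we get $\|I\|_2\le C\delta^{1/2}\chi$.

For a shock, $\mathcal L(Z_i)=-\dot X_i\partial_xZ_i$. Take $\rho'=-I-\mathcal L(Z_2)$, and let $-\rho''$ be the sum of the rarefaction residuals. ∎

## 3. Shifts and the a priori estimate

Write $W=Z-\bar Z=(\phi,\psi,\zeta)$. For $i\in\mathcal S$ define
$$
f_i=\ell_i\cdot W,\qquad \bar f_i=\frac1{\delta_i}\int\pi_if_i\,dx,\qquad \dot X_i=2g\bar f_i,\quad X_i(0)=0. \tag{3.1}
$$
For a given strong solution, the right-hand side of this ODE system is continuous in $t$, and bounded and Lipschitz in the shifts. So the shifts exist and are $C^1$ as long as $Z$ exists.

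We say that the solution has **size at most $K$** at time $t$ if
$$\|W(t)\|_{H^1}\le K\qquad\text{and}\qquad v(\cdot,t),\theta(\cdot,t)\ge1/K.$$
Its values then lie in a compact convex set of states that depends only on $K$.

With $\Phi(z)=z-1-\log z$, define the relative entropy
$$
\eta=R\Theta\,\Phi(v/V)+\tfrac12\psi^2+c_v\Theta\,\Phi(\theta/\Theta).
$$
Define also
$$
D=\|W_x\|_2^2,\qquad D_1=\|W_x^\sharp\|_2^2,\qquad D_2=\|W^\sharp_{xx}\|_2^2,
$$
$$
G_i=\int\pi_i|W|^2dx,\qquad G=\sum_{i\in\mathcal S}G_i,\qquad H=\int\omega^2|W|^2dx .
$$

**Proposition 3.1.** *For every $K\ge1$ there is $\varepsilon_1(K)>0$ with the following property. If $0\le\varepsilon\le\varepsilon_1(K)$ and a strong solution has size at most $K$ on $[0,T]$, then*
$$
\int_0^T(D+D_2+G+H)\,dt\le C_K, \tag{3.2}
$$
$$
\sup_{t\le T}\int\eta(x,t)\,dx\le2\int\eta(x,0)\,dx+1. \tag{3.3}
$$
*If the size is at most $K$ for all $t\ge0$, then (1.3) holds.*

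The proposition does not use (B). Its essential feature is that (3.3) does not involve $K$.

Until the end of Section 5 we assume its hypotheses. Errors will be measured by
$$
\mathcal R=\varepsilon^{1/8}(D+G+H+\chi).
$$
We often use $\|f\|_\infty^2\le\|f\|_2\|f_x\|_2$. In particular, $\|W\|_\infty^2\le KD^{1/2}$.

For $i\in\mathcal S$ we have $\int\pi_i=\delta_i$ and $\|\pi_i\|_2\le C\delta_i^{3/2}$. Cauchy–Schwarz in (3.1) gives
$$
|\dot X_i|\le C\min\{K\delta_i^{1/2},\|W\|_\infty\},\qquad \delta_i\dot X_i^2+|\dot X_i|\int\pi_i|W|\le CG_i. \tag{3.4}
$$
So the shifts are slow even when $W$ is large, and Lemma 2.2 applies once $\varepsilon_1(K)$ is small.

**Lemma 3.2.** *We have*
$$
(\varepsilon^{1/2}+\|W\|_\infty)\,G\le C_K\mathcal R, \tag{3.5}
$$
$$
\|\tau W\|_2^2+\int\tau|W||W_x|+\int|\rho||W|+\|F\|_2^2+\|\partial_xF_1\|_2^2\le C_K\mathcal R, \tag{3.6}
$$
$$
\int|F||W|\le CG+C_K\mathcal R. \tag{3.7}
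$$

*Proof.* Since $G\le C\delta\|W\|_\infty^2$,
$$
\|W\|_\infty G\le C\delta^{1/2}\|W\|_\infty^2G^{1/2}\le CK\delta^{1/2}D^{1/2}G^{1/2}.
$$
This proves (3.5).

Next, $\tau^2\le C\big(\delta\sum_{\mathcal S}\pi_i+\Delta^2+\delta^2\omega^2\big)$, so
$$\|\tau W\|_2^2\le C_K\delta^{1/4}(G+H+\chi).$$
This bounds the first two terms of (3.6). By (2.10) and Young's inequality,
$$
\int|\rho||W|\le C_K\big(\delta^{1/2}\chi+\delta^{1/8}(1+t)^{-7/8}D^{1/4}\big)\le C_K\delta^{1/8}(\chi+D).
$$
Finally,
$$\|\rho\|_2^2\le C\delta^{1/4}\chi,\qquad \|\dot X_i\partial_xZ_i\|_{H^1}^2\le C\delta_i^3\dot X_i^2\le C\delta^2G.$$
This proves (3.6). Estimate (3.7) follows from (3.4) and (3.6). ∎

## 4. The weighted entropy estimate

For a constant $\Lambda$, chosen below independently of $K$, set
$$
a=1+\Lambda\sum_{i\in\mathcal S}s_i\delta_i\,y_i(x-\sigma_it-X_i).
$$
Then $a=1+O(\Lambda\delta)\in[\frac34,\frac54]$, and
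$$
a_x=\Lambda\sum_{\mathcal S}s_i\pi_i,\qquad a_t=-\Lambda\sum_{\mathcal S}s_i(\sigma_i+\dot X_i)\pi_i .
$$

**Lemma 4.1.** *We have*
$$
\frac d{dt}\int a\eta\,dx+c_KD_1+cG\le C_K\mathcal R .
$$

*Proof.* Let $\bar m,\bar k$ be the coefficients evaluated at $\bar Z$. Put $j_1=mu_x-\bar mU_x$ and $j_2=k\theta_x-\bar k\Theta_x$. The perturbation equations are
$$
\begin{aligned}
&\phi_t=\psi_x+F_1,\\
&\psi_t+(p-P)_x=\partial_xj_1+F_2,\\
&c_v\zeta_t+p\psi_x+(p-P)U_x=\partial_xj_2+mu_x^2-\bar mU_x^2+c_vF_3.
\end{aligned} \tag{4.1}
$$
Multiply them by $P\phi/v$, $\psi$ and $\zeta/\theta$, respectively. Using $p-P=(R\zeta-P\phi)/v$ and $\Phi(z)+\Phi(1/z)=(z-1)^2/z$, we obtain
$$
\eta_t+((p-P)\psi)_x=Q+\mathcal V+\tilde SW\cdot F,
$$
where $\tilde S=\operatorname{diag}(P/v,1,c_v/\theta)$ and
$$
Q=\Theta_t\big[R\Phi(v/V)-c_v\Phi(\Theta/\theta)\big]-V_t\frac{P\phi^2}{vV}-U_x(p-P)\frac\zeta\theta,
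$$
$$
\mathcal V=\psi\,\partial_xj_1+\frac\zeta\theta\big(\partial_xj_2+mu_x^2-\bar mU_x^2\big).
$$
Therefore
$$
\frac d{dt}\int a\eta=\int aQ+\int\big(a_t\eta+a_x(p-P)\psi\big)+\int a\tilde SW\cdot F+\int a\mathcal V. \tag{4.2}
$$
For $i\in\mathcal S$, write $W=f_ir_i+W_i^\perp$, so that $\ell_i\cdot W_i^\perp=0$. Put $G_i^\perp=\int\pi_i|W_i^\perp|^2$.

**Step 1: the term $Q$.** This term is linear in $(V_t,\Theta_t,U_x)$, so it splits as $Q_1+Q_2+Q_3$ according to the three waves. By (2.6), $\int a|Q_2|\le C_K\delta H$.

For $i=1,3$, estimates (2.2), (2.4) and (3.4) give
$$
\partial_tV_i=\partial_xU_i\,(1+O_K(\varepsilon^{1/2})),\qquad c_v\partial_t\Theta_i=-\partial_xU_i\,(P+O_K(\varepsilon^{1/2})).
$$
Hence
$$Q_i=-\partial_xU_i\,\big[q+O_K(\varepsilon^{1/2})(\phi^2+\zeta^2)\big],$$
where, as in [HLM, WZ],
$$
\begin{aligned}
q&=P\Big[(\gamma-1)\Phi\Big(\frac vV\Big)-\Phi\Big(\frac\Theta\theta\Big)+\frac{\phi^2}{vV}+\Big(\frac pP-1\Big)\frac\zeta\theta\Big]\\
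&=P\Big[\gamma\Phi\Big(\frac vV\Big)+\Phi\Big(\frac pP\Big)\Big]\ \ge\ c_K(\phi^2+\zeta^2).
\end{aligned}
$$
For a rarefaction, it follows that $Q_i\le0$ when $\varepsilon_1(K)$ is small.

For a shock, Taylor's formula gives $q=q_0(W)+O_K\big((\varepsilon+|W|)|W|^2\big)$, with
$$
q_0(W)=\frac{p_*}2\Big[\gamma\frac{\phi^2}{v_*^2}+\Big(\frac\zeta{\theta_*}-\frac\phi{v_*}\Big)^2\Big],\qquad q_0(r_i)=g .
$$
Young's inequality and (3.5) now yield
$$
\int aQ\le\sum_{\mathcal S}\Big(\frac54g\int\pi_if_i^2+C_1G_i^\perp\Big)+C_K\mathcal R. \tag{4.3}
$$

**Step 2: the weight.** By Taylor's formula and (3.4),
$$
s_i\big[(\sigma_i+\dot X_i)\eta-(p-P)\psi\big]=\tfrac12W\cdot S_*(\lambda_*-s_iA_*)W+O_K\big((\varepsilon^{1/2}+|W|)|W|^2\big).
$$
The matrix $A_*$ is self-adjoint for the inner product given by $S_*$, with simple eigenvalues $-\lambda_*,0,\lambda_*$. So the quadratic form on the right is nonnegative with kernel $\mathbb Rr_i$. It is therefore at least $c_1|W_i^\perp|^2$. By (3.5),
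$$
\int\big(a_t\eta+a_x(p-P)\psi\big)\le-\Lambda c_1\sum_{\mathcal S}G_i^\perp+C_K\mathcal R. \tag{4.4}
$$

**Step 3: the shifts.** By (2.1) and (2.2),
$$
a\tilde SW\cdot\partial_xZ_i=-\pi_i\big[2f_i+S_*r_i\cdot W_i^\perp+O_K((\varepsilon+|W|)|W|)\big].
$$
Integrate and multiply by $\dot X_i=2g\bar f_i$. The first term gives $-4g\delta_i\bar f_i^2$. The second is at most $C|\bar f_i|(\delta_iG_i^\perp)^{1/2}$. The third is at most $C_K\mathcal R$ by (3.4) and (3.5). Using (3.6) for $\rho$, we get
$$
\int a\tilde SW\cdot F\le\sum_{\mathcal S}\big(-2g\delta_i\bar f_i^2+C_2G_i^\perp\big)+C_K\mathcal R. \tag{4.5}
$$
The constants $c_1,C_1,C_2$ depend on neither $K$ nor $\Lambda$.

**Step 4: the diffusion.** We have
$$j_1=m\psi_x+O_K(\tau|W|),\qquad j_2=k\zeta_x+O_K(\tau|W|),$$
$$(\zeta/\theta)_x=\Theta\zeta_x/\theta^2+O_K(\tau|W|),\qquad mu_x^2-\bar mU_x^2=m\psi_x^2+O_K(\tau|W_x|+\tau^2|W|).$$
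Integrating by parts and using $|a_x|\le\Lambda\tau$ and (3.6), we find
$$
\int a\mathcal V\le-\mathcal D+C_K\mathcal R,\qquad \mathcal D:=\int a\Big(\frac{m\Theta}\theta\psi_x^2+\frac{k\Theta}{\theta^2}\zeta_x^2\Big)\ge c_KD_1. \tag{4.6}
$$
Let
$$\operatorname{Var}_i(f)=\int\pi_if^2-\frac1{\delta_i}\Big(\int\pi_if\Big)^2,$$
so that $0\le\operatorname{Var}_i(f_i)\le CG_i$. We claim that
$$
\mathcal D\ge2g\sum_{\mathcal S}\operatorname{Var}_i(f_i)-C_K\mathcal R. \tag{4.7}
$$

We use the inequality
$$
\int_0^1\Big|f-\int_0^1f\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy
$$
from [KV], which follows by expansion in Legendre polynomials. Let $\tilde f_i$ equal $f_i$ on $\{s_ix>0\}$ and the constant $f_i(0,t)$ on the other half-line. Change variables to $y=y_i$, so that $\pi_i\,dx=\delta_i\,dy$. Then (2.2) gives
$$
d\int_{s_ix>0}|\partial_xf_i|^2dx=d\int_{\mathbb R}|\partial_x\tilde f_i|^2dx\ge(2g-C\varepsilon)\operatorname{Var}_i(\tilde f_i).
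$$
By (2.9),
$$
|\operatorname{Var}_i(\tilde f_i)-\operatorname{Var}_i(f_i)|\le C\|W\|_\infty^2\,\delta_ie^{-c_0\delta_it}\le CK\delta_i^{1/2}(D+\chi).
$$
The half-lines for $i=1$ and $i=3$ are disjoint. So (2.1) gives
$$
\mathcal D_*:=\int\Big(m_*\psi_x^2+\frac{k_*}{\theta_*}\zeta_x^2\Big)\ge2g\sum_{\mathcal S}\operatorname{Var}_i(f_i)-C_K\mathcal R .
$$
Comparing coefficients shows that $\mathcal D\ge\varsigma\mathcal D_*$, where
$$\varsigma=\big(1-C_K(\varepsilon+\|W\|_\infty)\big)_+\in[0,1].$$
The factor $\varsigma$ may vanish. However, (3.5) gives $(1-\varsigma)G\le C_K\mathcal R$ in all cases. This proves (4.7).

**Step 5: conclusion.** Insert (4.3)–(4.6) into (4.2), and apply (4.7) to $\frac34\mathcal D$. We obtain
$$
\frac d{dt}\int a\eta+\frac{\mathcal D}4+\sum_{\mathcal S}\Big[\frac g4\int\pi_if_i^2+\frac g2\delta_i\bar f_i^2+(\Lambda c_1-C_1-C_2)G_i^\perp\Big]\le C_K\mathcal R .
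$$
Choose $\Lambda=(C_1+C_2+1)/c_1$. ∎

## 5. The remaining dissipation

**Lemma 5.1.** *We have*
$$
\int_0^T(D+D_2)\,dt\le C_K\Big(1+\int_0^T(D_1+\mathcal R)\,dt\Big).
$$

*Proof.* Rewrite the last two equations of (4.1) as
$$
\psi_t=\frac{R\theta_*}{v^2}\phi_x+m\psi_{xx}+\Psi_2,\qquad \zeta_t=\frac k{c_v}\zeta_{xx}+\Psi_3 .
$$
The remainder $\Psi=(\Psi_2,\Psi_3)$ satisfies
$$
|\Psi|\le C_K\big(|W_x^\sharp|+|W_x||W_x^\sharp|+(\delta+|\zeta|)|W_x|+\tau|W|+|F|\big).
$$
We have $D\le K^2$, $\|W_x^\sharp\|_\infty^2\le(D_1D_2)^{1/2}$ and $\|\zeta\|_\infty^2\le KD_1^{1/2}$. With (3.6), these give
$$
\|\Psi\|_2^2\le C_K\big(D_1+(D_1D_2)^{1/2}+(D_1D)^{1/2}+\mathcal R\big). \tag{5.1}
$$

Define
$$E_1=\frac12\int\Big(\frac{R\theta_*}{v^2}\phi_x^2+\psi_x^2+\zeta_x^2\Big),$$
so that $c_KD\le E_1\le C_KD$. The weight contains $\theta_*$ rather than $\theta$, which avoids a term $\theta_t\phi_x^2$. When we differentiate, the terms in $\phi_x\psi_{xx}$ cancel:
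$$
E_1'+\int\Big(m\psi_{xx}^2+\frac k{c_v}\zeta_{xx}^2\Big)=\int\Big(\frac{R\theta_*}{v^2}\phi_x\partial_xF_1-\frac{R\theta_*}{v^3}u_x\phi_x^2-\Psi\cdot W^\sharp_{xx}\Big).
$$
Moreover,
$$\int|u_x|\phi_x^2\le KD^{1/2}(D_1D_2)^{1/4}+C\delta D.$$
By (5.1), (3.6) and Young's inequality, for every $\varkappa\in(0,1)$,
$$
E_1'+c_KD_2\le\varkappa D+C_{K,\varkappa}(D_1+\mathcal R), \tag{5.2}
$$
where $c_K$ does not depend on $\varkappa$. The same equations and (5.1) give
$$
\frac d{dt}\int\psi\phi_x=\int(\psi_t\phi_x-\psi_x\phi_t)\ge c_KD-C_K(D_1+D_2+\mathcal R). \tag{5.3}
$$
Integrate (5.2) and (5.3) in time. The boundary terms are at most $C_K$. Substitute the first result into the second, and take $\varkappa$ small in terms of $K$. ∎

The next lemma uses the heat-kernel multipliers of [HLM]. As in [WZ, Lemma 2.3], a large constant is harmless.

**Lemma 5.2.** *Let $\mathcal B=1+\int_0^T(D+G+\mathcal R)\,dt$. Then $\int_0^TH\,dt\le C_K\mathcal B$.*

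*Proof.* **Acoustic components.** Put $\bar A=A(\bar Z)$ and $J=B(Z)Z_x-B(\bar Z)\bar Z_x$. Then
$$W_t+\bar AW_x=J_x+\Xi+F,$$
where
$$
\|J\|_2^2\le C_K(D+\mathcal R),\qquad |\Xi|\le C_K\big(|W||W_x|+|W_x|^2+\tau|W|+\tau|W_x|\big).
$$
Let $M=S(\bar Z)\bar A$. Both $M$ and $M\bar A=\bar A^TS(\bar Z)\bar A$ are symmetric. Let $h=\int_{-\infty}^x\omega^2$, so that
$$|h|\le C(1+t)^{-1/2},\qquad |h_t|\le C(1+t)^{-3/2}.$$
Testing the equation with $hMW$ gives
$$
\begin{aligned}
\frac12\int\omega^2S(\bar Z)\bar AW\cdot\bar AW={}&\frac12\frac d{dt}\int hMW\cdot W-\frac12\int\big[(hM)_t+h(M\bar A)_x\big]W\cdot W\\
&+\int(hMW)_x\cdot J-\int hMW\cdot(\Xi+F).
\end{aligned}
$$
We use three bounds:
$$
\int(|h_t|+h\tau)|W|^2\le C(G+\delta H)+C_K(1+t)^{-3/2},
$$
$$
\int h|W|^2|W_x|\le C_K(1+t)^{-1/2}D^{3/4}\le C_K\big(D+(1+t)^{-2}\big),
$$
$$
\|(hMW)_x\|_2^2\le CH+C_K(D+\mathcal R).
$$
The remaining terms are at most $C_K(D+G+\mathcal R)$ by Lemma 3.2. Thus, for every $\varkappa\in(0,1)$,
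$$
\int_0^T\!\!\int\omega^2|\bar AW|^2\le\varkappa\int_0^TH\,dt+C_{K,\varkappa}\mathcal B. \tag{5.4}
$$

**Entropy component.** Let $\mathfrak s(Z)=R\log v+c_v\log\theta$. For any function $Z$,
$$
\nabla\mathfrak s(Z)\cdot\mathcal L(Z)=\mathfrak s(Z)_t-\Big(\frac{k\theta_x}\theta\Big)_x-\frac{k\theta_x^2}{\theta^2}-\frac{mu_x^2}\theta .
$$
Hence $e=\mathfrak s(Z)-\mathfrak s(\bar Z)$ solves $e_t=j_x+n$, with
$$
|e|\le C_K|W|,\qquad |e_x|+|j|\le C_K(|W_x|+\tau|W|),
$$
$$
|n|\le C_K\big(|W_x|^2+\tau|W_x|+\tau^2|W|+|F|\big).
$$
The function $\Gamma=\int_{-\infty}^x\omega$ is bounded and satisfies $4\nu\Gamma_t=\omega_x$. Therefore
$$
\frac12\frac d{dt}\int e^2\Gamma^2+\frac1{4\nu}\int e^2\omega^2=-\frac1{2\nu}\int ee_x\Gamma\omega-\int j(e_x\Gamma^2+2e\Gamma\omega)+\int en\Gamma^2 .
$$
Young's inequality and Lemma 3.2 give
$$
\int_0^T\!\!\int\omega^2e^2\le C_K\mathcal B. \tag{5.5}
$$

**Combination.** The kernel of $\bar A$ is spanned by $(V,0,\Theta)$, and $\nabla\mathfrak s(\bar Z)\cdot(V,0,\Theta)=R+c_v\ne0$. Since $e=\nabla\mathfrak s(\bar Z)\cdot W+O_K(|W|^2)$, it follows that
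$$
|W|^2\le C|\bar AW|^2+Ce^2+C_K|W|^4 .
$$
Also $\int\omega^2|W|^4\le C\|W\|_\infty^4\le CK^2D$. Combine (5.4) and (5.5) with $\varkappa$ small. ∎

**Proof of Proposition 3.1.** Let $\mathcal I=\int_0^T(D+D_2+G+H)\,dt$, which is finite. Then
$$\int_0^T\mathcal R\,dt\le\varepsilon^{1/8}(\mathcal I+C).$$
Applying Lemmas 4.1, 5.1 and 5.2 in this order gives
$$\mathcal I\le C_K(1+\varepsilon^{1/8}\mathcal I).$$
For small $\varepsilon_1(K)$ this proves (3.2).

Lemma 4.1 now yields
$$\int(a\eta)(x,t)\,dx\le\int(a\eta)(x,0)\,dx+C_K\varepsilon^{1/8}.$$
Since $\frac34\le a\le\frac54$, (3.3) follows after reducing $\varepsilon_1(K)$.

Suppose the size bound holds for all time. Then $E_1\in L^1(0,\infty)$, and (5.2) bounds $E_1'$ from above by an integrable function. Hence $E_1\to0$. It follows that $D\to0$ and $\|W\|_\infty^2\le KD^{1/2}\to0$.

By (3.4), $\dot X_i\to0$ and $\dot X_i\in L^2(0,\infty)$. Finally, for $t\ge t_0$,
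$$|X_i(t)|\le|X_i(t_0)|+\sqrt t\,\|\dot X_i\|_{L^2(t_0,\infty)}.$$
Letting $t\to\infty$ and then $t_0\to\infty$ gives $X_i=o(\sqrt t)$. ∎

## 6. Recovering the a priori bound

On any time window of fixed length, the perturbation stays close to a solution of the constant-state problem.

**Lemma 6.1.** *Let $Z$ satisfy the hypotheses of Proposition 3.1 on $[0,T]$, and let $t_0\in[0,T]$ and $L\ge1$. Let $\hat Z=Z_*+\hat W$ be a strong solution for $\alpha=0$ on $[t_0,\infty)$, of size at most $K$ relative to $Z_*$, with $\hat W(t_0)=W(t_0)$. Then*
$$
\|W(t)-\hat W(t)\|_{H^1}\le C_{K,L}\,\varepsilon\qquad\text{for }t_0\le t\le\min\{T,t_0+L\}.
$$
*The constant does not depend on $t_0$.*

*Proof.* Put $Y=W-\hat W$ and
$$\Pi=1+\|Z^\sharp_{xx}\|_2+\|\hat Z^\sharp_{xx}\|_2.$$
Apply Proposition 3.1 to $Z$, and to $\hat Z$ with $\varepsilon=0$. With (2.8), this gives $\int\Pi^2dt\le C_KL$ over the window. Also $\|Z_x^\sharp\|_\infty+\|\hat Z_x^\sharp\|_\infty\le C_K\Pi$.

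The last two equations of (1.1) have the form
$$
Z_t^\sharp=B_\alpha^\sharp(Z)Z^\sharp_{xx}+n_\alpha(Z,Z_x),\qquad B_\alpha^\sharp=\operatorname{diag}(m,k/c_v).
$$
Here $n_\alpha$ is the sum of a term linear in $Z_x$ and a term bilinear in $(Z_x,Z_x^\sharp)$, with coefficients smooth in $(Z,\alpha)$. Therefore
$$\partial_tY_1=\partial_xY_2+F_1,\qquad Y_t^\sharp-B_\alpha^\sharp(Z)Y^\sharp_{xx}=\Upsilon,$$
where $\|F_1\|_{H^1}\le C\delta$ and
$$
\Upsilon=\big(B_\alpha^\sharp(Z)-B_0^\sharp(\hat Z)\big)\hat Z^\sharp_{xx}+B_\alpha^\sharp(Z)\bar Z^\sharp_{xx}-\bar Z_t^\sharp+n_\alpha(Z,Z_x)-n_0(\hat Z,\hat Z_x).
$$
We have $Z-\hat Z=Y+(\bar Z-Z_*)$. Use (2.8), and in each bilinear term put the $\sharp$ factor in $L^\infty$. This gives
$$
\|\Upsilon\|_2\le C_K\Pi\,(\varepsilon+\|Y\|_{H^1})+C_K\|Y_x\|_2^{1/2}\|Y^\sharp_{xx}\|_2^{1/2}.
$$
Take the $H^1$ inner product of the first equation with $Y_1$, and test the second with $Y^\sharp-Y^\sharp_{xx}$. After absorbing the terms in $\|Y^\sharp_{xx}\|_2$, we obtain
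$$
\frac d{dt}\|Y\|_{H^1}^2\le C_K\Pi^2\big(\|Y\|_{H^1}^2+\varepsilon^2\big).
$$
Since $Y(t_0)=0$, Gronwall's inequality completes the proof. ∎

**Proof of Theorem 2.** We show that the solution returns, within a bounded time, to a fixed bounded set. The bound (3.3) prevents errors from accumulating between returns.

*Choice of constants.* By Section 2,
$$\|\bar Z(0)-Z_\pm\|_{L^2(\mathbb R_\pm)}+\|\bar Z_x(0)\|_2\le C\delta^{1/2}.$$
So for small $\delta$ the initial size is at most $N+1$, and $\int\eta(x,0)\,dx\le E_0$ with $E_0=E_0(N)$.

Let $r_0=\frac14\min\{v_*,\theta_*\}$, and take $\delta$ so small that $|\bar Z-Z_*|\le r_0$. There is a fixed $C_*$ such that
$$
|W|\le r_0\quad\Longrightarrow\quad v,\theta\ge2r_0\ \text{ and }\ |W|^2\le C_*\eta. \tag{6.1}
$$
Define, in this order,
$$
N_1=\max\Big\{N+1,\ \frac1{2r_0},\ \big(C_*(2E_0+1)+1\big)^{1/2}\Big\},\qquad K_1=\mathsf K(2N_1),\qquad K=4K_1 .
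$$

Consider any solution $Z_*+\hat W$ with $\alpha=0$ that has size at most $2N_1$ at some time $t_0$. By (B), its size is at most $K_1$ afterwards. Proposition 3.1 with $\varepsilon=0$ gives
$$\int_{t_0}^\infty\|\hat W_x\|_2^2\,dt\le C_K.$$
Also $\|\hat W\|_\infty^2\le K_1\|\hat W_x\|_2$. Hence there is $L=L(K)>1$ such that every such solution has a time $t_1\in[t_0+1,t_0+L]$ with
$$
\|\hat W_x(t_1)\|_2\le\tfrac12,\qquad \|\hat W(t_1)\|_\infty\le\tfrac12r_0. \tag{6.2}
$$
Finally, choose $\varepsilon_0\le\varepsilon_1(K)$ so small that, for $\varepsilon\le\varepsilon_0$,
$$
C_{K,L}\,\varepsilon+\|\bar Z-Z_*\|_\infty\le\min\Big\{\frac12,\ \frac{r_0}2,\ \frac1{2K_1}\Big\}. \tag{6.3}
$$

*The return argument.* Let $T^*>0$ be the supremum of the times $T$ such that the solution exists and has size at most $K$ on $[0,T]$. Call $t_0<T^*$ *good* if the size at $t_0$ is at most $N_1$. The time $0$ is good.

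Let $t_0$ be good. By (6.3), the data $Z_*+W(t_0)$ have size at most $2N_1$ relative to $Z_*$. Let $\hat Z$ be the solution with $\alpha=0$ that starts from these data at time $t_0$. Lemma 6.1 and (6.3) show that
$$
Z\text{ has size at most }2K_1\text{ on }[t_0,t_0+L]\cap[0,T^*). \tag{6.4}
$$

Let $t_1$ be as in (6.2), and suppose $t_1<T^*$. By Lemma 6.1 and (6.3),
$$\|W_x(t_1)\|_2\le1,\qquad \|W(t_1)\|_\infty\le r_0.$$
Now apply (3.3) on the *whole* interval $[0,t_1]$. Together with (6.1), it gives
$$
\|W(t_1)\|_{H^1}^2\le C_*(2E_0+1)+1\le N_1^2,\qquad v,\theta\ge2r_0\ge1/N_1 .
$$
So $t_1$ is good.

Each step advances time by at least $1$ and at most $L$. By induction, the intervals in (6.4) cover $[0,T^*)$. Thus the size is at most $2K_1=K/2$ on $[0,T^*)$.

Suppose $T^*<\infty$. The shifts are bounded on $[0,T^*)$, so $\|Z-Z^\natural\|_{H^1}$ is bounded there. The local theory then extends the solution beyond $T^*$. By continuity, its size stays at most $K$ for a further short time, contradicting the definition of $T^*$.

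Hence $T^*=\infty$, and Proposition 3.1 gives the remaining assertions. This proves Theorem 2, and with it Theorem 1. ∎

## References

- **[HLM]** F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier–Stokes system, *Arch. Ration. Mech. Anal.* 197 (2010).
- **[HW]** F. Huang, T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system, *Indiana Univ. Math. J.* 65 (2016).
- **[J]** S. Jiang, *Comm. Math. Phys.* 200 (1999); *Proc. Roy. Soc. Edinburgh Sect. A* 132 (2002).
- **[KV]** M.-J. Kang, A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system, *J. Eur. Math. Soc.* 23 (2021).
- **[KVW]** M.-J. Kang, A. Vasseur, Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier–Stokes–Fourier equations, *Arch. Ration. Mech. Anal.* (2025); see also *Adv. Math.* 419 (2023).
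- **[LL]** J. Li, Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data, *Arch. Ration. Mech. Anal.* 220 (2016).
- **[MN]** A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, *Japan J. Appl. Math.* 3 (1986).
- **[WZ]** H. Wang, R. Zhang, Global stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system with temperature-dependent transport coefficients and large data, arXiv, September 2026.
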